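\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\let\eps=\varepsilon
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The Yamabe problem on Dirichlet spaces\\ with arbitrary integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Akutagawa, Carron and Mazzeo \cite{ACM2} extended the variational part of the solution of the Yamabe problem to Dirichlet spaces, under structural hypotheses on the space and on the potential which replaces the scalar curvature. The aim of this paper is to remove these hypotheses from their existence theorem, and to determine how far the regularity theory can then be carried.

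In the classical problem one is given a closed Riemannian manifold $(M^n,g)$, $n\ge3$, and one minimizes
\[
\int_M\Big(\frac{4(n-1)}{n-2}|dv|^2+\mathrm{Scal}_g\,v^2\Big)\,d\mu_g
\quad\text{subject to}\quad \|v\|_{\frac{2n}{n-2}}=1 .
\]
The infimum $Y$ is at most that of the round sphere, and it is attained when this inequality is strict; see \cite{Aubin}, \cite{LP}. On a singular space the constant of the sphere has to be replaced by a {\it local Yamabe invariant} $Y_\ell$, and one expects a minimizer whenever
\begin{equation}\label{hyp}
-\infty<Y<Y_\ell .
\end{equation}
This was proved for conic singularities in \cite{AB}. For stratified spaces it was proved in \cite{ACM1} under integrability conditions on the scalar curvature, and $Y_\ell$ was computed for Einstein links in \cite{Mo}. Nobili and Violo \cite{NV} treated $\mathrm{RCD}(K,N)$ spaces with potentials in $L^q$, $q>N/2$. When $Y=Y_\ell$ there may be no minimizer \cite{Vi}, \cite{AM}; we do not address existence in that case.

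The most general result known to us is that of \cite{ACM2}. It concerns a Dirichlet space $(M,\mu,\cE)$, with generator $L$, which satisfies a Sobolev inequality of dimension $\nu>2$ with leading constant $A$. The potential $V$ is integrable, and $V_-$ is infinitesimally form bounded. A minimizer then exists if $Y(V)<1/A$. For strongly local forms it is bounded if $V_-\in L^q$, $q>\nu/2$. It is positive and H\"older continuous if the space is Ahlfors regular and has a Poincar\'e inequality, and $V$ satisfies a Morrey condition
\begin{equation}\label{Morrey}
\int_{B(x,r)}|V|^q\,d\mu\le C r^{\nu-q\alpha},\qquad q>1,\quad \alpha<2 .
\end{equation}
These results leave out the inverse square potentials which occur as the scalar curvature of a general cone.

We prove that \eqref{hyp} gives a minimizer for {\it every} Dirichlet space and {\it every} integrable potential. No Sobolev inequality, form bound or locality is assumed. Moreover, for finite $Y$, the strict inequality is equivalent to the compactness of nonnegative minimizing sequences. The minimizer lies in the natural energy space of $L+V$, which can be larger than the domain of $\cE$.

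In this generality solutions can be unbounded or tend to zero, so we measure their regularity against the ground state $\phi$ of $L+V$. For irreducible forms with $Y_\ell>0$ we obtain the following.
\begin{itemize}
\item The quotient of any two solutions is bounded above and below.
\item If $L1=0$ and the Sobolev inequality holds with $\nu<4+2\sqrt3$, then every solution is comparable to $\phi$, with no further condition on $V$. This is false for every $\nu\ge4+2\sqrt3$. For closed manifolds it holds up to dimension seven and fails from dimension eight on.
\item On the spaces for which \cite{ACM2} proves H\"older continuity, every solution is $\phi$ times a positive H\"older function as soon as $V_+$ satisfies \eqref{Morrey} at the endpoint $q=1$, $\alpha=2$. This is false for every $\alpha>2$.
\end{itemize}

In \S2 we construct the energy space, and in \S3 we prove the existence theorem. The regularity results are proved in \S4 and collected in Theorem~\ref{main}. The examples which show their sharpness are in \S5.

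\section{The Yamabe problem for an integrable potential}
\subsection{Dirichlet spaces}
Throughout, $(M,\mu)$ is a finite measure space, functions are real, and inequalities between them hold almost everywhere. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$, and $X_+$ for the nonnegative elements of a function space $X$. We fix $\nu>2$ and put
\[
p=\frac{2\nu}{\nu-2},\qquad p'=\frac{p}{p-1}.
\]

Let $\cE$ be a Dirichlet form on $L^2(M,\mu)$, with domain $\cD(\cE)$, generator $L\ge0$ and subMarkovian semigroup $P_t=e^{-tL}$. We use the following facts from \cite{FOT}. The space $\cC=\cD(\cE)\cap L^\infty$ is an algebra and a lattice, and it is dense in $\cD(\cE)$ and in $L^p$. One has
\begin{equation}\label{approx}
\cE(v)=\sup_{t>0}t^{-1}\langle v-P_tv,v\rangle=\lim_{t\to0}t^{-1}\langle v-P_tv,v\rangle ,
\end{equation}
and this is finite exactly on $\cD(\cE)$. In particular $\cE$ is lower semicontinuous on $L^2$.

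The form is {\it conservative} if $1\in\cD(\cE)$ and $\cE(1)=0$. It is {\it irreducible} if there is no set $E$ with $0<\mu(E)<\mu(M)$ such that $\one_Ev\in\cC$ and $\cE(\one_Ev,\one_{M\setminus E}v)=0$ for all $v\in\cC_+$. The {\it Sobolev inequality} is
\begin{equation}\label{Sob}
\|v\|_p^2\le A\,\cE(v)+B\|v\|_2^2,\qquad v\in\cD(\cE).
\end{equation}
It implies that $P_t$ has a bounded kernel and that $\cD(\cE)\to L^2$ is compact \cite[\S2.2]{ACM2}. None of these three properties is assumed unless stated.

If $G$ is an injective, symmetric, positivity preserving operator on $L^2$, then $G1>0$. Indeed, for $E=\{G1=0\}$ we have $\int G\one_E=\int_EG1=0$, so $G\one_E=0$ and $E$ is null.

\subsection{The Yamabe invariants}
Let $V\in L^1$, and put $\cE_V(v)=\cE(v)+\int Vv^2\,d\mu$ for $v\in\cC$. For measurable $E\subset M$ let
\[
Y(V;E)=\inf\{\cE_V(v): v\in\cC,\ \|v\|_p=1,\ v=0\text{ off }E\},
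\]
with $\inf\emptyset=+\infty$. The global and local Yamabe invariants are
\[
Y(V)=Y(V;M),\qquad Y_\ell(V)=\lim_{\delta\to0}\ \inf_{\mu(E)\le\delta}Y(V;E).
\]
Clearly $Y(V)\le Y_\ell(V)$, and adding a constant to $V$ does not change $Y_\ell(V)$. We compare $Y_\ell(V)$ with the invariants of \cite{ACM2} in \S3.2.

The next lemma is the convexity of the energy in the density $v^2$, which is familiar from \cite{BBL}.
\begin{lem}\label{convex}
If $v,w\in\cC$, then $z=\sqrt{v^2+w^2}\in\cC$ and $\cE_V(z)\le\cE_V(v)+\cE_V(w)$.
\end{lem}
\begin{proof}
Since $z\ge v\cos\theta+w\sin\theta$ for all $\theta$, we have $P_tz\ge\sqrt{(P_tv)^2+(P_tw)^2}$. Hence $zP_tz\ge vP_tv+wP_tw$, and \eqref{approx} applies.
\end{proof}

\begin{prop}\label{finite}
$Y(V)>-\infty$ if and only if there is $W\in L^{\nu/2}_+$ with $\cE_{V+W}\ge0$ on $\cC$. If $-\infty<Y(V)<0$, then all minimizing sequences in $\cC_+$ converge in $L^p$ to the same function $u_*$, and one may take $W=|Y(V)|u_*^{p-2}$.
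\end{prop}
\begin{proof}
If $W$ exists, then $Y:=Y(V)\ge-\|W\|_{\nu/2}$ by H\"older's inequality. If $Y\ge0$, take $W=0$. Suppose that $-\infty<Y<0$, and let $v_k\in\cC_+$ be minimizing, with $\|v_k\|_p=1$. By Lemma~\ref{convex},
\[
Y\|v_k^2+v_l^2\|_{p/2}\le\cE_V(v_k)+\cE_V(v_l)\longrightarrow2Y .
\]
As $Y<0$, this forces $\|v_k^2+v_l^2\|_{p/2}\to2$. By uniform convexity $v_k^2$ converges in $L^{p/2}$, so $v_k\to u_*$ in $L^p$. Interlacing two sequences shows that the limit is unique.

Now apply Lemma~\ref{convex} to $v_k$ and $\sqrt s\,v$, where $v\in\cC$ and $s>0$. In the limit,
\[
Y\|u_*^2+sv^2\|_{p/2}\le Y+s\,\cE_V(v).
\]
Differentiating at $s=0$ gives $\cE_V(v)\ge Y\int u_*^{p-2}v^2$.
\end{proof}

\subsection{The energy space}
From now on $Y(V)>-\infty$. Choose $W$ as above and put $Q=\cE_{V+W}$. Let $\cH$ be the completion of $\cC$ for the norm $(Q(v)+\|v\|_p^2)^{1/2}$. By H\"older's inequality, another choice of $W$ gives an equivalent norm, and $\cE_V$ extends to a bounded bilinear form on $\cH$. The space $\cH$ is reflexive, being a closed subspace of the product of a Hilbert space and $L^p$.

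We must show that $\cH$ consists of functions. This is a question of closability, of the kind studied in \cite{AlM}. It turns out to require no hypothesis.

\begin{prop}\label{space}
\begin{enumerate}[a)]
\item The natural map $\cH\to L^p$ is injective. If a bounded sequence in $\cH$ converges in measure to $v$, then $v\in\cH$ and the sequence converges weakly to $v$.
\item If $v\in\cH$, then $|v|\in\cH$ and $\cE_V(|v|)\le\cE_V(v)$. The cone $\cC_+$ is dense in $\cH_+$.
\item If $w\in\cH$, $v\in\cC$ and $0\le w\le v$, then $w\in\cC$.
\end{enumerate}
\end{prop}
\begin{proof}
On $\cC$ we have $Q(|v|)\le Q(v)$. Since $Q^{1/2}$ is a seminorm, also $Q(v_\pm)\le Q(v)$.

a) Splitting into positive and negative parts and using reflexivity, we reduce injectivity to the following claim: if $v_k\in\cC_+$, $v_k\to0$ in $L^p$ and $v_k\rightharpoonup\xi$ in $\cH$, then $\xi=0$.

Let $w\in\cC_+$ and $s>0$. The functions $w_k=(w-sv_k)_+$ are uniformly bounded and converge to $w$ in $L^2$. Since $V+W$ is integrable and $\cE$ is lower semicontinuous,
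\[
Q(w)\le\liminf Q(w_k)\le\liminf Q(w-sv_k)\le Q(w)-2sQ(w,\xi)+Cs^2 .
\]
Letting $s\to0$ gives $Q(w,\xi)\le0$ for all $w\in\cC_+$. Take $w=v_k$ and pass to the limit to get $Q(\xi)=0$. The image of $\xi$ in $L^p$ is also zero, so $\xi=0$. The second assertion follows from reflexivity and injectivity.

b) Let $v_k\in\cC$ converge to $v$. By a), $|v_k|\rightharpoonup|v|$, and $Q(|v|)\le\limsup Q(|v_k|)\le Q(v)$. If $v\ge0$, these inequalities show that the convergence is strong.

c) Let $w_k\in\cC_+$ converge to $w$. The functions $\min(w_k,v)$ are bounded in $\cH$ and in $L^\infty$, hence in $\cD(\cE)$, and they converge to $w$ in $L^2$.
\end{proof}

We shall use b) in the form
\begin{equation}\label{lattice}
\cE_V(v,w)\le0\ \text{ if }v,w\in\cH_+,\ vw=0;\qquad \cE_V(v_+)\le\cE_V(v,v_+)\ \text{ if }v\in\cH .
\end{equation}
For $w\in\cH$ and $F\in L^{p'}$, the inequality $(L+V)w\le F$ means that $\cE_V(w,\psi)\le\int F\psi$ for all $\psi\in\cC_+$, or equivalently all $\psi\in\cH_+$. A {\it solution} is a nonzero $u\in\cH_+$ such that
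\begin{equation}\label{Yamabe}
(L+V)u=\lambda u^{p-1}\quad\text{for some }\lambda\in\R .
\end{equation}
A {\it minimizer} is a function $u\in\cH_+$ with $\|u\|_p=1$ and $\cE_V(u)=Y(V)$. It is a solution with $\lambda=Y(V)$.

\subsection{A Sobolev inequality for $L+V$}
The first assertion below is analogous to a result of Gro\ss e and Nardmann on the Yamabe constant at infinity \cite{GN}.
\begin{prop}\label{sharp}
We have $Y_\ell(V)\ge0$. For every $a<Y_\ell(V)$ there is $\beta>0$ such that
\begin{equation}\label{SobV}
a\|v\|_p^2\le\cE_V(v)+\beta\|v\|_2^2,\qquad v\in\cH .
\end{equation}
\end{prop}
\begin{proof}
The first claim follows from $Y(V;E)\ge-\|W\one_E\|_{\nu/2}$. If the second fails, there are $v_k\in\cC_+$ with $\|v_k\|_p=1$ and $\cE_V(v_k)+k\|v_k\|_2^2<a$. As $Y(V)$ is finite, $v_k\to0$ in $L^2$. Hence $v_k^2\rightharpoonup0$ in $L^{p/2}$, and $\limsup Q(v_k)\le a$.

Let $h=(L+1)^{-1}1$, a positive element of $\cC$, and put $w_k=(v_k-\eps h)_+$. Then $\mu(w_k\ne0)\to0$ and $\|w_k\|_p\to1$. Therefore
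\[
Y_\ell(V)\le\liminf Q(w_k)\le\limsup Q(v_k-\eps h)\le\big(\sqrt a+\eps\sqrt{Q(h)}\big)^2 ,
\]
which is false for small $\eps$.
\end{proof}

In particular, if $Y_\ell(V)>0$, H\"older's inequality gives $a_0,\delta>0$ such that
\begin{equation}\label{small}
a_0\|v\|_p^2\le\cE_V(v)\quad\text{for all }v\in\cH\text{ with }\mu(v\ne0)\le\delta .
\end{equation}

\begin{prop}\label{compact}
If $Y_\ell(V)>0$, then $\cH\to L^2$ is compact.
\end{prop}
\begin{proof}
We use a conformal version of the ground state transform \cite{DS}. Take $a>0$ in \eqref{SobV}, so that $R=\cE_{V+\beta}$ defines an equivalent Hilbert norm on $\cH$. The operator $(L+V+\beta)^{-1}$ preserves positivity by \eqref{lattice}. Hence $h=(L+V+\beta)^{-1}1$ is positive.

Put $\cE^h(f)=R(hf)$ for $f\in h^{-1}\cH$. This form satisfies $a\|f\|^2_{L^p(h^p\mu)}\le\cE^h(f)$, and it is closed and densely defined in $L^2(h^p\mu)$. Also $\cE^h(|f|)\le\cE^h(f)$. For $v\in\cH_+$ we have
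\[
R\big(\min(v,h),(v-h)_+\big)=R\big(h,(v-h)_+\big)-R\big((v-h)_-,(v-h)_+\big)\ge0,
\]
so $R(\min(v,h))\le R(v)$. By the Beurling--Deny criteria, $\cE^h$ is a Dirichlet form. It has a Sobolev inequality, so its domain embeds compactly in $L^2(h^p\mu)$. Thus a bounded sequence in $\cH$ has a subsequence which converges almost everywhere. Being bounded in $L^p$, the subsequence converges in $L^2(\mu)$.
\end{proof}

Consequently, when $Y_\ell(V)>0$, the operator $L+V$ has a lowest eigenvalue $\lambda_0$ and a {\it ground state} $\phi\in\cH_+\setminus\{0\}$, with $(L+V)\phi=\lambda_0\phi$.

\section{Existence of minimizers}
\subsection{The existence theorem}
\begin{thm}\label{exist}
Let $(M,\mu,\cE)$ be any Dirichlet space, and let $V\in L^1$ satisfy $Y(V)>-\infty$. Then $Y(V)<Y_\ell(V)$ if and only if every minimizing sequence in $\cH_+$ has a subsequence converging in $\cH$. In that case a minimizer exists. If $Y(V)<0$, the strict inequality always holds and the minimizer is unique.
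\end{thm}
\begin{proof}
Write $Y=Y(V)$. If $Y=Y_\ell(V)$, there is a minimizing sequence $v_k\in\cC_+$ with $\mu(v_k\neq0)\to0$, and it has no convergent subsequence. For the converse it suffices, by density, to consider a minimizing sequence $v_k\in\cC_+$.

Suppose that $Y<0$. Then $Y<Y_\ell(V)$ by Proposition~\ref{sharp}. By Proposition~\ref{finite}, $v_k\to u_*$ in $L^p$. With $W=|Y|u_*^{p-2}$ we get $Q(v_k)\to Y+|Y|=0$. Hence $v_k$ is Cauchy in $\cH$, and $u_*$ is the unique minimizer.

Suppose that $0\le Y<a<Y_\ell(V)$. We can now argue as in \cite{ACM2}. By Proposition~\ref{compact}, a subsequence converges to some $u$ weakly in $\cH$, strongly in $L^2$, and almost everywhere. Let $I=\|u\|_p^p$. The Brezis--Lieb lemma \cite{BL} gives $\|v_k-u\|_p^p\to1-I$. By \eqref{SobV},
\begin{align*}
Y=\cE_V(u)+\lim\cE_V(v_k-u)&\ge YI^{2/p}+a(1-I)^{2/p}\\
&\ge Y+(a-Y)(1-I)^{2/p}.
\end{align*}
Thus $I=1$ and $\cE_V(v_k-u)\to0$, so $v_k\to u$ in $\cH$.
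\end{proof}

The equivalence between a strict inequality and compactness is of the type introduced by Lions \cite{Li}.

\subsection{On the local invariant}
We call a Dirichlet space {\it geometric} if $M$ is compact and connected, $\mu$ is a nonatomic Radon measure of full support, $\cE$ is regular and strongly local, and the intrinsic distance $d$ is a metric inducing the topology. Such a form is conservative. We denote its energy measure by $d\gamma$.

A {\it cutoff} is a continuous $\chi\in\cC$ with $d\gamma(\chi)\le C\,d\mu$. Since $d\gamma(d(x,\cdot))\le d\mu$ \cite{St}, the usual radial cutoffs are available. The Leibniz rule gives
\begin{equation}\label{IMS}
\cE_V(\chi v)=\cE_V(v,\chi^2v)+\int v^2\,d\gamma(\chi),\qquad v\in\cC .
\end{equation}

\begin{prop}\label{local}
\begin{enumerate}[a)]
\item Suppose that \eqref{Sob} holds and that $\int V_-v^2\le\kappa\,\cE(v)+C\|v\|_2^2$ with $\kappa<1$. Then $Y(V)$ is finite, $Y_\ell(V)\ge(1-\kappa)/A$, and $\cH=\{v\in\cD(\cE):\int V_+v^2<\infty\}$.
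\item If $Y(V)$ is finite, then $Y_\ell(V)=\lim_{t\to\infty}Y(V+t)$.
\item If moreover the space is geometric, then $Y_\ell(V)=\inf_x\lim_{r\to0}Y(V;B(x,r))$.
\end{enumerate}
\end{prop}
\begin{proof}
By H\"older's inequality, any estimate of the form \eqref{SobV} on $\cC$ implies that $Y(V)>-\infty$ and $Y_\ell(V)\ge a$. This gives the first two claims in a), and the third follows by truncation. Together with Proposition~\ref{sharp}, it also gives b).

In c), the inequality $\le$ holds because $\mu(B(x,r))\to0$. Since $Y_\ell(V)\ge0$, for the converse we need only consider $a>0$ smaller than the right side. Choose finitely many cutoffs with $\sum\chi_i^2=1$, supported in balls whose Yamabe invariants exceed $a$. By \eqref{IMS},
\[
a\|v\|_p^2\le a\sum\|\chi_iv\|_p^2\le\sum\cE_V(\chi_iv)\le\cE_V(v)+C\|v\|_2^2 .\qedhere
\]
\end{proof}

Letting $\kappa\to0$ in a), we see that Theorem~\ref{exist} contains \cite[Theorem 3.1]{ACM2}.

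\section{Regularity of solutions}
In this section $Y(V)>-\infty$ and $Y_\ell(V)>0$. The second condition is automatic under the hypotheses of \cite{ACM2}, and also when $0\le Y(V)<Y_\ell(V)$. Solutions need not be minimizers.

\subsection{Boundedness}
All our pointwise bounds come from one comparison principle. Its proof is a truncation argument in the style of De Giorgi and Stampacchia. The sum over dyadic level sets is borrowed from the lifetime estimates for conditioned Brownian motion in \cite{CM}; see also \cite{BBu}.

\begin{prop}\label{compare}
Let $w,h\in\cH_+$ with $h>0$. Suppose that, for constants $b_0,b\ge0$,
\[
(L+V)w\le b_0w^{p-1}+bw,\qquad (L+V)h\ge-b_0h^{p-1}-bh .
\]
If $b\neq0$, suppose also that $\log w\in L^s$ for some $s>(\nu-2)/2$. Then $w\le Ch$ for some constant $C$.
\end{prop}
\begin{proof}
Put $A_k=\{w>kh\}$, $v_k=(w-kh)_+$ and $y(k)=\|w\one_{A_k}\|_p$. Both $\mu(A_k)$ and $y(k)$ tend to zero as $k\to\infty$. For large $k$, \eqref{small} and \eqref{lattice} give
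\[
a_0\|v_k\|_p^2\le\cE_V(w-kh,v_k)\le2\int_{A_k}(b_0w^{p-1}+bw)\,v_k .
\]
If $l>k$, then $v_k\ge(1-k/l)w$ on $A_l$. Hence
\begin{equation}\label{step}
(1-k/l)\,y(l)\le C\big(y(k)^{p-1}+b\|w\one_{A_k}\|_{p'}\big).
\end{equation}

For $j\in\mathbb Z$ let $D_j=\{2^j\le w<2^{j+1}\}$ and $\mu_j=\mu(D_j)$. If $y(k)\le2^{-i}$, then $\mu(A_k\cap D_j)\le2^{-(i+j)p}$. The right side of \eqref{step} is then at most $2^{-i}\omega_i$, where
\[
\omega_i=C2^{-i(p-2)}+Cb\sum_j2^{i+j}\min\big(\mu_j^{1/p'},\,2^{-(i+j)(p-1)}\big).
\]
Sum first over $i$, splitting the geometric series where $2^{i+j}=\mu_j^{-1/p}$. Since $1/p'-1/p=2/\nu$, we find
\[
\sum_{i\ge0}\omega_i\le C+Cb\sum_j\mu_j^{2/\nu}.
\]
This is finite, because when $b\ne0$ our hypothesis gives
\[
\sum_j\mu_j^{2/\nu}\le\Big(\sum_j(1+|j|)^s\mu_j\Big)^{2/\nu}\Big(\sum_j(1+|j|)^{-\frac{2s}{\nu-2}}\Big)^{1-2/\nu}<\infty .
\]

Choose $i_0$ so that $\omega_i\le1/4$ for $i\ge i_0$, and then a large $k_{i_0}$ with $y(k_{i_0})\le2^{-i_0}$. Set $k_{i+1}=k_i/(1-2\omega_i)$. By \eqref{step} and induction, $y(k_i)\le2^{-i}$ for all $i\ge i_0$. The $k_i$ increase to a finite limit $k_\infty$, and $y(k_\infty)=0$. This says that $w\le k_\infty h$.
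\end{proof}

We extend $G_\beta=(L+\beta)^{-1}$, $\beta>0$, to nonnegative functions by monotone limits. Note that
\begin{equation}\label{potential}
\begin{gathered}
\text{if $F\in L^1_+$ and $g=G_\beta F$ is bounded, then $g\in\cC$ and}\\
\cE(g,\psi)=\textstyle\int(F-\beta g)\psi\quad\text{for all }\psi\in\cC .
\end{gathered}
\end{equation}
Indeed, the functions $G_\beta\min(F,k)$ increase to $g$ and have energy at most $\|F\|_1\|g\|_\infty$, so they converge weakly in $\cD(\cE)$.

\begin{cor}\label{Kato}
If $\|G_\beta V_-\|_\infty<1$ for some $\beta>0$, then every solution is bounded.
\end{cor}
\begin{proof}
As in Khas'minskii's lemma, the map $f\mapsto G_\beta(V_-f)$ is a strict contraction of $L^\infty$. Its Neumann series gives a bounded function $h>0$ with $h=G_\beta(1+V_-h)$. By \eqref{potential}, $h\in\cC$ and
\[
(L+V)h\ge1-\beta h\ge-(\beta h)^{p-1}.
\]
Apply Proposition~\ref{compare} with $w=u$ and $b=0$.
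\end{proof}

The heat kernel bounds in \cite[\S4.1]{ACM2} show that, under either of the boundedness hypotheses made there, $\|P_tV_-\|_\infty\le Ct^{-\theta}$ for $t<1$, with $\theta<1$. Then $\|G_\beta V_-\|_\infty\to0$ as $\beta\to\infty$. So the corollary contains both results, and it does not require locality.

\subsection{Positivity of solutions}
\begin{lem}\label{positive}
Let $\cE$ be irreducible. If $w\in\cH_+\setminus\{0\}$ and $(L+V+W)w\ge0$ for some $W\in L^{\nu/2}$, then $w>0$.
\end{lem}
\begin{proof}
Increasing $W$, we may assume that $Q=\cE_{V+W}\ge0$. Let $E=\{w=0\}$, $v\in\cC_+$ and $v_k=(v-kw)_+$. By \eqref{lattice},
\[
Q(v_k)\le Q(v-kw,v_k)\le Q(v,v_k).
\]
So $v_k$ is bounded in $\cH$, and it converges pointwise to $\one_Ev$. By Proposition~\ref{space}, $\one_Ev\in\cC$ and $Q(\one_Ev)\le Q(v,\one_Ev)$. Thus $\cE(\one_Ev,\one_{M\setminus E}v)\ge0$, and equality holds by \eqref{lattice}. Irreducibility gives $\mu(E)=0$.
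\end{proof}

This applies to all solutions and to $\phi$. It also shows that $\phi$ is unique up to a factor, since the positive and negative parts of a lowest eigenfunction are again lowest eigenfunctions.

\begin{prop}\label{twosided}
Let $\cE$ be irreducible and let $u$ be a solution.
\begin{enumerate}[a)]
\item If $w\in\cH_+$ and $(L+V)w\le0$, then $w\le Cu$. If $h\in\cH_+\setminus\{0\}$ and $(L+V)h\ge0$, then $u\le Ch$. Every other solution $\tilde u$ satisfies $\tilde u\asymp u$.
\item If $\log\phi\in L^s$ for some $s>(\nu-2)/2$, then $u\asymp\phi$.
\item If $\cE$ is conservative and $G_1V_+$ is bounded, then $u\asymp\phi\ge c>0$.
\item If $\cE$ is conservative and satisfies \eqref{Sob}, then $\log\phi\in L^p$. Hence $u\asymp\phi$ when $\nu<4+2\sqrt3$.
\end{enumerate}
\end{prop}
\begin{proof}
Part a) is Proposition~\ref{compare} with $b=0$.

b) Taking $(w,h)=(\phi,u)$ gives $\phi\le Cu$. Since $u\in L^2$, it follows that $\log u\in L^s$. We may therefore also take $(w,h)=(u,\phi)$.

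c) Let $g=G_1V_+$ and $w=e^{-g}$; both lie in $\cC$. Jensen's inequality gives
\[
P_tw\ge e^{-P_tg}\ge w\,(1+g-P_tg).
\]
By \eqref{approx} and \eqref{potential}, for $\psi\in\cC_+$,
\[
\cE(w,\psi)\le-\cE(g,w\psi)=\int(g-V_+)w\psi .
\]
Thus $(L+V)w\le\|g\|_\infty w$, and $\log w$ is bounded. Proposition~\ref{compare} gives $w\le C\phi$. So $\phi\ge c$, and b) applies.

d) Let $\phi_k\in\cC_+$ converge to $\phi$ in $\cH$. Fix $\eps>0$, and put $\ell_k=\log(\phi_k+\eps)$ and $\psi_k=1/(\phi_k+\eps)$. Write \eqref{approx} as a double integral against the heat kernel. The inequality $(\log x-\log y)^2\le(x-y)(1/y-1/x)$ then gives
\[
\cE(\ell_k)\le-\cE(\phi_k,\psi_k)\le\|V_+\|_1-\cE_V(\phi_k,\psi_k).
\]
Also $\|\psi_k\|_\cH^2\le C_\eps(1+\cE(\ell_k))$. Together these show that $\cE(\ell_k)$ and $\|\psi_k\|_\cH$ are bounded in $k$. Hence $\cE_V(\phi_k,\psi_k)=\lambda_0\int\phi\psi_k+o(1)$, and
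\[
\limsup_k\cE(\ell_k)\le\|V_+\|_1+|\lambda_0|\,\mu(M).
\]
The operator $L$ has discrete spectrum and its kernel consists of the constants. So \eqref{Sob} yields
\[
\iint|\ell_k(x)-\ell_k(y)|^p\,d\mu\,d\mu\le C\,\cE(\ell_k)^{p/2}.
\]
Let $k\to\infty$ and then $\eps\to0$. By Fatou's lemma and Fubini's theorem, $\log\phi\in L^p$. Finally, $p>(\nu-2)/2$ exactly when $\nu<4+2\sqrt3$.
\end{proof}

\subsection{Higher regularity of solutions}
We now take the spaces of \cite[\S4.3]{ACM2}. Thus the space is geometric, and for small balls $B=B(x,r)$,
\begin{equation}\label{PI}
\mu(B)\asymp r^\nu,\qquad \int_B|v-\langle v\rangle_B|^2\,d\mu\le Cr^2\int_{2B}d\gamma(v),
\end{equation}
where $\langle v\rangle_B$ is the mean of $v$ on $B$. Such a form is irreducible: the indicator of an invariant set has zero energy, so it is locally constant. Of the potential we ask only that
\begin{equation}\label{critical}
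\int_{B(x,r)}V_+\,d\mu\le Cr^{\nu-2}\quad\text{for all $x$ and $r$}.
\end{equation}

\begin{thm}\label{Holder}
Under these assumptions, $u/\phi$ is H\"older continuous and strictly positive for every solution $u$.
\end{thm}

The proof combines De Giorgi's iteration with Moser's logarithmic estimate. It does not require a Poincar\'e inequality for the weight $\phi^2$. In this subsection we replace $V$ by $V-\lambda_0$, so that
\[
(L+V)\phi=0,\qquad (L+V)u=\lambda u^{p-1}-\lambda_0u .
\]
All radii are small enough for \eqref{small} and \eqref{PI} to apply.

Multiplication by a cutoff $\chi$ is bounded on $\cH$. To see this, assume $|\chi|\le1/2$, add \eqref{IMS} for $\chi$ and for $\sqrt{1-\chi^2}$, and use that $\cE_V\ge0$. In particular \eqref{IMS} holds on $\cH$.

\begin{lem}\label{log}
Let $w\in\cH$ and $(L+V)w=F\in L^{p'}$. Suppose that $w>0$ on $4B$ and that $\int_{4B}|F|/w\le r^{\nu-2}$. Then, with $C$ independent of $w$ and $B$,
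\[
\iint_{B\times B}|\log w(y)-\log w(z)|^2\,d\mu\,d\mu\le C\mu(B)^2 .
\]
\end{lem}
\begin{proof}
Let $\chi$ be a radial cutoff equal to $1$ on $2B$ and supported in $3B$. Let $w_k\in\cC_+$ converge to $w_+$, and put
\[
\psi_k=\frac{\chi^2}{w_k+\eps},\qquad E_k=\int\chi^2\,d\gamma(\log(w_k+\eps)).
\]
The chain rule and the Cauchy--Schwarz inequality give $\cE(w_k,\psi_k)\le-\frac12E_k+2\cE(\chi)$. Hence
\[
\tfrac12E_k\le2\cE(\chi)+\int V_+\chi^2-\cE_V(w_k,\psi_k).
\]
Since $\|\psi_k\|_\cH^2\le C_{\eps,\chi}(1+E_k)$, both $E_k$ and $\|\psi_k\|_\cH$ are bounded in $k$.

Multiplying by a cutoff, we can approximate $w_-$ by elements of $\cC$ which vanish near $\overline{3B}$. So $\cE_V(w_-,\psi_k)=0$ by locality, and $\cE_V(w_k,\psi_k)=\int F\psi_k+o(1)$. Therefore $\limsup E_k\le Cr^{\nu-2}$, with $C$ independent of $\eps$. Now use \eqref{PI}, and let $k\to\infty$ and then $\eps\to0$.
\end{proof}

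\begin{proof}[Proof of Theorem~\ref{Holder}]
By Lemma~\ref{log}, $\log\phi$ has bounded mean oscillation. The John--Nirenberg inequality for doubling measures \cite[Chapter 3]{BB} gives $\eps\in(0,2)$ such that
\begin{equation}\label{JN}
\langle\phi^\eps\rangle_B\,\langle\phi^{-\eps}\rangle_B\le C\quad\text{for all balls }B .
\end{equation}
In particular $\log\phi\in L^s$ for all finite $s$. Hence $f=u/\phi\asymp1$ by Proposition~\ref{twosided}.

{\it Step 1: the measure $m=\phi^p\mu$.} By \eqref{IMS}, $\cE_V(\chi\phi)=\int\phi^2d\gamma(\chi)$. For concentric balls of radii $s<t$, \eqref{small} then gives
\begin{equation}\label{RH}
\|\phi\|_{L^p(B_s)}\le\frac C{t-s}\,\|\phi\|_{L^2(B_t\setminus B_s)} .
\end{equation}
With $t=2s$, H\"older's inequality yields $m(B_s)\le C(m(B_{2s})-m(B_s))$. Iterating this, we find $\sigma>0$ such that
\begin{equation}\label{decay}
r^2+m(4B)^{2/\nu}\le Cr^{2\sigma}.
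\end{equation}
Next interpolate $L^2$ between $L^p$ and $L^\eps$ in \eqref{RH}. For $r\le s<t\le2r$, Young's inequality gives
\[
\|\phi\|_{L^p(B_s)}\le\tfrac12\|\phi\|_{L^p(B_t)}+C(t-s)^{-\nu(1/\eps-1/p)}\|\phi\|_{L^\eps(2B)} .
\]
The usual iteration over radii \cite[Lemma 6.1]{Gi} removes the first term on the right. Thus $\langle\phi^p\rangle_B^{1/p}\le C\langle\phi^\eps\rangle_{2B}^{1/\eps}$, and \eqref{JN} gives $\langle\phi^{-\eps}\rangle_B\le C\langle\phi^p\rangle_B^{-\eps/p}$. For $E\subset B$ and $\theta=\eps/(p+\eps)$, H\"older's inequality gives $\mu(E)\le m(E)^\theta(\int_B\phi^{-\eps})^{1-\theta}$. Hence
\begin{equation}\label{Ainf}
\frac{\mu(E)}{\mu(B)}\le C\Big(\frac{m(E)}{m(B)}\Big)^\theta .
\end{equation}

{\it Step 2: an estimate in measure.} We shall find $\eta\in(0,1/8)$ such that, for small $r$,
\begin{equation}\label{osc}
\osc_{\frac12B}f\le\max\big((1-\eta)\osc_{4B}f,\ r^\sigma\big),
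\end{equation}
where $\osc$ is the essential oscillation. Iterating \eqref{osc} proves the theorem. In what follows the constants $C$ do not depend on $\eta$, and $r^\sigma\le\eta^2$.

We may assume that $\omega=\osc_{4B}f\ge r^\sigma$. One of the functions
\[
g=\eta+\omega^{-1}\big(f-\inf_{4B}f\big),\qquad g=\eta+\omega^{-1}\big(\sup_{4B}f-f\big)
\]
is at least $1/2$ on half of $B$. For that choice put $w=g\phi\in\cH$. Then $(L+V)w=F$ with $|F|\le Cr^{-\sigma}(\phi+\phi^{p-1})$. By \eqref{decay},
\[
\int_{4B}\frac{|F|}{w}\le\frac{C}{\eta r^{\sigma}}\big(r^\nu+m(4B)^{2/\nu}r^{\nu-2}\big)\le C\eta\,r^{\nu-2}.
\]
For small $\eta$, Lemma~\ref{log} therefore applies to $w$ as well as to $\phi$. So its conclusion holds for $g=w/\phi$, and
\begin{equation}\label{measure}
\mu(B\cap\{g<3\eta\})\le C\,|\log6\eta|^{-2}\mu(B).
\end{equation}

{\it Step 3: iteration.} For $j\ge0$ put
\[
k_j=(2+2^{-j})\eta,\qquad B^j=\tfrac12(1+2^{-j})B,\qquad A_j=B^j\cap\{g<k_j\}.
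\]
Let $v_j=(k_j\phi-w)_+$, so that $v_j\le3\eta\phi$ on $B$. Let $\chi_j$ be a radial cutoff equal to $1$ on $B^{j+1}$ and supported in $B^j$. By \eqref{lattice}, $\cE_V(v_j,\chi_j^2v_j)\le\int|F|\chi_j^2v_j$. With \eqref{small} and \eqref{IMS} this gives
\[
4^{-j}\eta^2m(A_{j+1})^{2/p}\le C\eta r^{-\sigma}\int_{A_j}(\phi^2+\phi^p)+C4^j\eta^2r^{-2}\int_{A_j}\phi^2 .
\]
Set $x_j=m(A_j)/m(B)$ and $y_j=\mu(A_j)/\mu(B)$. Using \eqref{decay} and $\int_{A_j}\phi^2\le m(A_j)^{2/p}\mu(A_j)^{2/\nu}$, we obtain
\[
x_{j+1}^{2/p}\le C\,16^jx_j^{2/p}\big(y_j^{2/\nu}+\eta\,x_j^{2/\nu}\big).
\]
For $j=0$, this and \eqref{measure} show that $x_1$ is uniformly small when $\eta$ is small. For $j\ge1$, \eqref{Ainf} gives $x_{j+1}\le C^jx_j^{1+\theta p/\nu}$. Hence $x_j\to0$ for a sufficiently small fixed $\eta$. So $g\ge2\eta$ on $\frac12B$, which proves \eqref{osc}.
\end{proof}

\subsection{Conclusion}
\begin{thm}\label{main}
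Let $(M,\mu,\cE)$ be a Dirichlet space, let $\nu>2$, and let $V\in L^1$ satisfy $Y(V)>-\infty$. If $Y(V)<Y_\ell(V)$, then there is a minimizer. If $Y_\ell(V)>0$, then every solution $u$ of \eqref{Yamabe} has the following properties.
\begin{enumerate}[i)]
\item If $\|(L+\beta)^{-1}V_-\|_\infty<1$ for some $\beta>0$, then $u$ is bounded.
\item If $\cE$ is irreducible, then $u>0$, and $u\asymp\tilde u$ for every solution $\tilde u$.
\item Let $\cE$ be irreducible and conservative. If \eqref{Sob} holds and $\nu<4+2\sqrt3$, then $u\asymp\phi$. If instead $(L+1)^{-1}V_+$ is bounded, then $u\asymp\phi\ge c>0$.
\item If the space is geometric and \eqref{PI}, \eqref{critical} hold, then $u/\phi$ is strictly positive and H\"older continuous.
\end{enumerate}
\end{thm}

In case iv), $u$ is therefore bounded, uniformly positive or H\"older continuous exactly when $\phi$ is.

\section{Examples}
We first describe some potentials which are now covered, and then show that the two numerical thresholds in Theorem~\ref{main} cannot be improved. On an $n$-manifold we take $\cE(v)=\int|dv|^2$, $L=-\Delta$ and $\nu=n$.

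\subsection{Inverse square potentials}
Consider a compact connected space with conic or simple edge singularities, whose links are connected and of dimension at least two. Its scalar curvature is $O(y^{-2})$, where $y$ is the distance to the singular set. It is therefore integrable and satisfies \eqref{critical}. So Theorem~\ref{main} applies with no condition on the curvature of the links beyond those on $Y$ and $Y_\ell$.

The following example shows that the space $\cH$ is needed; compare \cite{TT}. Let $\Sigma$ be a flat subtorus of codimension $k$ in a flat $n$-torus, with $3\le k<n$, and let $y$ be the distance to $\Sigma$. Let $\phi$ be smooth and positive off $\Sigma$, and equal to $y^{1-k/2}$ near $\Sigma$. Put $V=t+\Delta\phi/\phi$, so that $V=t-(k-2)^2/(4y^2)$ near $\Sigma$.

The Hardy--Sobolev--Maz'ya inequality \cite{Maz},
\[
\int_{\R^n}\Big(|dv|^2-\frac{(k-2)^2}{4y^2}v^2\Big)\ge c\|v\|_p^2 ,
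\]
and a partition of unity give $Y(V)>-\infty$ and $Y_\ell(V)>0$. We have $\cE_{V-t}(\phi f)=\int\phi^2|df|^2$ for $f$ vanishing near $\Sigma$. Taking logarithmic cutoffs for $f$ shows that $\phi\in\cH$ and that $\phi$ is the ground state. Thus $Y(V)\le C|t|<Y_\ell(V)$ for small $|t|$, and a minimizer $u$ exists. By Theorem~\ref{Holder}, $u\asymp y^{1-k/2}$. Hence $\int u^2y^{-2}=\infty$, and $u\notin\cD(\cE)$ by Hardy's inequality.

\subsection{The critical dimension}
\begin{thm}\label{dimension}
For every $\nu\ge4+2\sqrt3$ there are an irreducible conservative Dirichlet space satisfying \eqref{Sob} and a potential $V\in L^1$, bounded below, such that $Y(V)<Y_\ell(V)$ and every minimizer has $\operatorname{ess\,inf}u/\phi=0$. If $\nu\ge8$ is an integer, the space may be taken to be a flat torus.
\end{thm}

The potential will cut out a long thin tube. Such tubes are a familiar source of infinite lifetimes for conditioned Brownian motion \cite{CM}, \cite{BBu}. Here the walls must also be integrable.

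\subsubsection{A criterion}
Put $\rho_j=(j\log j)^{-1/2}$, and let $J$ range over powers of $2$. On each space we shall construct a function $U\in L^1_+$, cells $B_j$, and open sets $N_J$ near which $U$ is bounded. Let $\phi$ be the ground state of $L+U$, with eigenvalue $\lambda_U$. It is bounded, because $\phi\le e^{\lambda_U}P_1\phi$. We shall verify the following properties, for large $J$.
\begin{enumerate}[(A)]
\item $\sup_{B_j}\phi\to0$ as $j\to\infty$.
\item $U\ge cJ\rho_J^{-2}$ on $N_J\setminus\bigcup_{J/2\le j<4J}B_j$.
\item There is $K>0$, independent of $J$, with this property. If $z$ is continuous on $\overline{N_J}$, $0\le z\le1$, and $(L+\frac12U+K\rho_J^{-2})z\le0$ weakly in $N_J$, then $z\le e^{-2J}\phi$ on $B_j$ for $J\le j<2J$.
\end{enumerate}

Let us deduce the theorem. Put $V=U-\lambda_U+t$. For small $t>0$ we have $Y=Y(V)\le Ct<1/A\le Y_\ell(V)$. Let $u$ be a minimizer. By Proposition~\ref{twosided}\,a), $f=u/\phi$ is bounded. Suppose that $f\ge c>0$. By (A) there is $\tau>0$ with $(Yu^{p-2}-t)f\le-\tau$ on $B_j$ for all large $j$.

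Let $S_k$ be the supremum of $f$ over the cells with $2^k\le j<2^{k+1}$. For $J=2^k$ put
\[
S=\max(S_{k-1},S_k,S_{k+1}),\qquad \beta=\frac{2K}{\tau\rho_J^2},\qquad z=\phi\,\Theta(\beta(f-S)),
\]
where $\Theta(s)=e^s$ for $s\le0$ and $\Theta(s)=1+s$ for $s\ge0$. Since $\Theta$ is convex, the chain rule gives
\[
(L+U-\lambda_U)z\le\beta\,\Theta'(\beta(f-S))\,(Yu^{p-2}-t)f\phi\quad\text{in }N_J .
\]
On the cells with $J/2\le j<4J$ we have $f\le S$, so the right side is at most $-\tau\beta z$. Elsewhere it is at most $C\beta z$, because $\Theta'\le\Theta$. By (B), $z$ satisfies the differential inequality in (C) for large $J$.

Since $z\le C\beta$, (C) gives $z\le C\beta e^{-2J}\phi\le e^{-J}\phi$ on $B_j$ for $J\le j<2J$. This means that $S_k\le S-J/\beta$. Hence, for some $c'>0$ and all large $k$,
\[
S_k\le\max(S_{k-1},S_{k+1})-c'/k .
\]
If $S_{k+1}\ge S_k+c'/k$ for one large $k$, the same holds for all later $k$. Otherwise $S_k\le S_{k-1}-c'/k$ for all large $k$. Both alternatives contradict the boundedness of $f$.

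\subsubsection{The torus}
Let $M=\R^n/(10\mathbb Z)^n$, $n\ge8$. Consider the curve
\[
\Gamma(s)=(e^{is},e^{i\sqrt s},s^{-1/4})\in\R^5\subset\R^n,\qquad s\ge1 .
\]
It satisfies $|\Gamma'|\le2$ and, for $s'>s$,
\[
|\Gamma(s')-\Gamma(s)|\ge\min\big((s'-s)/2,\ cs^{-3/4}\big).
\]
To check this, use the first component if $s'-s\le1$, otherwise the second if $\sqrt{s'}-\sqrt s\le1$, and otherwise the third.

Put $s_j=\frac14\sum_{2\le i<j}\rho_i$, $x_j=\Gamma(s_j)$ and $B_j=B(x_j,\rho_j)$, for $j\ge j_0$ with $j_0$ large. Then $|x_{j+1}-x_j|\le\rho_j/2$. Since $\rho_j\le C/s_j$, the balls $4B_i$ and $4B_j$ are disjoint when $|i-j|>100$. With $T=\bigcup B_j$, define
\[
U=\sum_j\rho_j^{-2}\big(\Lambda\one_{B_j}+j^2\log j\,\one_{3B_j\setminus T}\big),\qquad
N_J=\bigcup_{J/2+100\le j<4J-100}3B_j .
\]
Then (B) holds. Since $n\ge8$,
\[
\|U\|_1\le C\sum_jj^2(\log j)\rho_j^{6}=C\sum_j\frac1{j\log^2j}<\infty .
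\]

If $z\ge0$ and $\Delta z\ge\kappa^2\rho^{-2}z$ in a ball of radius $\rho$, then $z\le Ce^{-c\kappa}\sup z$ at the center. This follows by comparison with $\sum_i\cosh(\kappa x^i/\rho)$.

Suppose now that $0\le z\le1$ and $\Delta z\ge(\frac12U+K\rho_j^{-2})z$ in $3B_j$, where $K\ge0$. Put $Z_j=\sup_{B_j}z$ and $Z_j^*=\max_{|i-j|\le100}Z_i$. The function $\zeta=(z-Z_j^*)_+$ vanishes on $T\cap3B_j$. By Kato's inequality, $\Delta\zeta\ge\frac12j^2(\log j)\rho_j^{-2}\zeta$ in all of $3B_j$. Apply the estimate above first to $\zeta$ at points of $2B_j$, and then to $z$ at points of $B_j$. This gives
\begin{equation}\label{cell}
Z_j\le Ce^{-c\sqrt{\Lambda+K}}\big(Z_j^*+e^{-cj\sqrt{\log j}}\big),
\end{equation}
with $c$ and $C$ depending only on $n$. Fix $\Lambda$ so that $Ce^{-c\sqrt\Lambda}\le\frac12$. Taking $K=0$ and $z=\phi/\|\phi\|_\infty$, and passing to the upper limit in $j$, proves (A).

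On $B_j$ we have $U\le C\rho_j^{-2}$, so the Harnack inequality gives $\phi(x_{j+1})\ge c\,\phi(x_j)$. Any point of $B_j$ is reached from $x_j$ by a Harnack chain of $O(\log j)$ balls inside $B_j$, followed by one ball of radius $\rho_j/j^2$, on which $U(\rho_j/j^2)^2\le C$. Hence $\phi\ge e^{-C_1j}$ on $B_j$.

For $z$ as in (C), iterate \eqref{cell} $\lfloor J/400\rfloor$ times, starting from $j\in[J,2J)$. The indices stay in $[3J/4,9J/4]$, where $\rho_j\asymp\rho_J$. If $K$ is large enough, we obtain $Z_j\le e^{-(2C_1+2)J}$ for all large $J$. This proves (C).

\subsubsection{A metric graph}
Now let $\nu\ge4+2\sqrt3$ be real. We build a graph whose edges have length one. Start with the edges $B_j=[j,j+1]$, $j\ge2$, and an extra vertex $o$. For each $J\ge2$ and each dyadic interval $I\subset[J,2J)$ with $|I|\ge1$, take a vertex $o_I$, with $o_{[j,j+1)}=j$. Join $o_I$ by an edge $e_I$ to the vertex of the parent of $I$, or to $o$ if $I=[J,2J)$.

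Each edge $e$ carries a conductance $c_e$, a density $m_e$ and a constant value of $U$. In the block $[J,2J)$ these are
\[
\begin{array}{c|ccc}
e&c_e&m_e&U\\ \hline
B_j&\rho_J^{\nu-2}&\rho_J^\nu&2c_e/m_e\\[2pt]
e_I&(|I|\rho_J^\nu)^{2/p}&\rho_J^\nu/J&\Lambda^2|I|^2c_e/m_e
\end{array}
\]
with $\Lambda$ large. Put $d\mu=m_e\,dx$ on $e$. Let $\cE(v)=\sum_ec_e\int_e|v'|^2$, on the functions which are absolutely continuous on each closed edge and make this sum finite. The measure is finite, and
\[
\|U\|_1\le C\sum_JJ^{2+2/p}\rho_J^{\nu-2}=C\sum_JJ^{4-2/\nu-\nu/2}(\log J)^{1-\nu/2}<\infty ,
\]
since $\nu\ge4+2\sqrt3$ makes the exponent of $J$ nonpositive.

We check \eqref{Sob}. Let $\hat I$ be the union of the edges $e_{I'}$, $I'\subset I$, and $B_j$, $j\in I$. Then $\mu(\hat I)\asymp|I|\rho_J^\nu$. Let $\delta_I$ be the integral of $|v'|$ over $e_I$, or over $e_I\cup B_j$ if $I=[j,j+1)$. We have
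\[
|v-v(o)|\le\sum_I\delta_I\one_{\hat I},\qquad \sum_I\delta_I^2\,\mu(\hat I)^{2/p}\le C\cE(v).
\]
For $g\in L^{p'}_+$, let $g^*=\sup_I\langle g\rangle_{\hat I}\one_{\hat I}$. Since $2/p'>1$, we have $\sum_{I'\subset I}\mu(\hat I')^{2/p'}\le C\mu(\hat I)^{2/p'}$. Group the intervals by the size of $\langle g\rangle_{\hat I}$ and use the dyadic maximal inequality to get
\[
\sum_I\mu(\hat I)^{2/p'}\langle g\rangle_{\hat I}^2\le C\sum_{i\in\mathbb Z}4^i\mu(g^*>2^i)^{2/p'}\le C\|g\|_{p'}^2 .
\]
By the Cauchy--Schwarz inequality and duality, $\|v-v(o)\|_p^2\le C\cE(v)$. Thus $\cE$ is a conservative Dirichlet form satisfying \eqref{Sob}. It is irreducible because the graph is connected.

Let $N_J$ be the union of the three blocks over $[J/2,4J)$, with its boundary vertices $J/2$, $4J$ and $o$ removed. Then (B) is clear.

Suppose that $z\ge0$ satisfies $z''\ge\kappa^2z$ weakly on the star of a vertex $x$. Comparison with $\cosh(\kappa\operatorname{dist}(x,\cdot))$ gives
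\begin{equation}\label{star}
z(x)\le(\cosh\kappa)^{-1}\max_{y\sim x}z(y).
\end{equation}
For $z=\phi$ this applies with $\kappa=1$ at all vertices of distant blocks, and with $\kappa\ge cJ$ at those adjacent to $o$. So the upper limit of $\phi(o_I)$ over distant blocks is zero. As $\phi$ is convex on the distant $B_j$, (A) follows.

Next, $(L+U)\phi\ge0$. On the star of $j$, compare $\phi$ with the solution of $(L+U)\psi=0$ which equals $\phi(j-1)$ at $j-1$ and vanishes at the other two ends. This gives $\phi(j)\ge\phi(j-1)/(C\Lambda)$. Hence $\phi\ge c_\Lambda(C\Lambda)^{-2J}$ on $B_j$ for $j<2J$.

Finally, let $z$ be as in (C), with $K=\Lambda^2$. By \eqref{star}, $z(o_I)\le e^{-c\Lambda|I|}\max_{y\sim o_I}z(y)$ for $o_I\in N_J$. Start at a vertex $j\in[J,2J]$ and pass repeatedly to a neighbor where $z$ is largest. A step from $o_I$ changes $\min I$ by at most $|I|$, and $o$ is reached only from intervals with $|I|\ge J/2$. So the sum of the lengths $|I|$ along the path is at least $J/2$ before it can leave $N_J$. Therefore $z(j)\le e^{-c\Lambda J/2}$. By convexity the same bound holds on $B_j$ for $J\le j<2J$. For $\Lambda$ large this proves (C), and completes the proof of Theorem~\ref{dimension}. \qed

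\subsection{The critical Morrey exponent}
\begin{prop}
Let $n\ge4$ and $\alpha>2$. There is a potential $V$ on the round sphere $S^n$, bounded below, with $\int_{B(x,\rho)}|V|\le C\rho^{n-\alpha}$ and $0<Y(V)<Y_\ell(V)$, and a minimizer $u$ for which $u/\phi$ has no continuous representative.
\end{prop}
\begin{proof}
We may assume that $\alpha=2+2b<n$. Let $r$ be the distance to the north pole, and let $\eta(r)\in[1,2]$ be smooth and equal to $1$ near the poles. For $t>0$ put
\[
\phi=\eta\exp\big(-(\sin r)^{-b}\big),\qquad V=t+\Delta\phi/\phi .
\]
Then $V\sim b^2(\sin r)^{-\alpha}$ at the poles, which gives the Morrey bound. Since $\cE_V(\phi f)=\int\phi^2(|df|^2+tf^2)$, the function $\phi$ is the ground state and $\lambda_0=t$. As $V$ is bounded below, $Y_\ell(V)\ge S_n$, the Euclidean Sobolev constant. By \eqref{SobV}, $Y(V)>0$.

Let $Y_{\rm rad}$ be the infimum over radial functions. For these, one-dimensional interpolation on the conformal cylinder gives
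\[
\|v\|_p^2\le\eps\,\cE(v)+C_\eps\int v^2(\sin r)^{-2}.
\]
When $\eta=1$ we have $\inf V\sin^2r\to\infty$ as $t\to\infty$. So we can fix $t$ with $Y_{\rm rad}>4S_n$ for $\eta=1$. The formula for $\cE_V(\phi f)$ then shows that $Y_{\rm rad}>S_n$ for every admissible $\eta$. Choose $\eta$ with such a sharp maximum at the equator that $V<0$ there. Since $n\ge4$, Aubin's test functions \cite{Aubin} at a point of the equator give $Y(V)<S_n$. Hence there is a minimizer $u$, and it is not radial.

Choose a reflection $R$, fixing the poles, with $u\ne u\circ R$. Replace $u$ by $\max(u,u\circ R)$ on one side of the mirror and by $\min(u,u\circ R)$ on the other. The result is again a minimizer, and $f=u/\phi$ is bounded by Proposition~\ref{twosided}\,a). Let $\xi$ be a first spherical harmonic on $S^{n-1}$ which is odd under $R$ and positive on the first side. Then
\[
G(r)=\int_{S^{n-1}}f(r,\theta)\,\xi(\theta)\,d\theta
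\]
is nonnegative and not identically zero, and $\int f^{p-1}\xi\,d\theta\ge0$. With $a=\phi^2\sin^{n-1}r$, equation \eqref{Yamabe} gives
\[
(aG')'\le a\Big(t+\frac{n-1}{\sin^2r}\Big)G .
\]
By the strong maximum principle, $G>0$ on $(0,\pi)$.

As $G$ is bounded, $aG'\to0$ along some sequence $r\to0$. So for small $r$,
\[
G'(r)\le\frac C{a(r)}\int_0^ra(s)s^{-2}G(s)\,ds\le Cr^{b-1}\sup_{(0,r)}G ,
\]
where we used $as^{-2}\le C(s^{b-1}a)'$. If $f$ were continuous at the pole, then $G(0+)=0$. Integration would give $\sup_{(0,r)}G\le Cr^b\sup_{(0,r)}G$ for small $r$, which contradicts $G>0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB} K. Akutagawa and B. Botvinnik, Yamabe metrics on cylindrical manifolds, Geom. Funct. Anal. 13 (2003).
\bibitem{ACM1} K. Akutagawa, G. Carron and R. Mazzeo, The Yamabe problem on stratified spaces, Geom. Funct. Anal. 24 (2014).
\bibitem{ACM2} K. Akutagawa, G. Carron and R. Mazzeo, The Yamabe problem on Dirichlet spaces, arXiv:1306.4373.
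\bibitem{AM} K. Akutagawa and I. Mondello, Non-existence of Yamabe minimizers on singular spheres, arXiv:1909.09367.
\bibitem{AlM} S. Albeverio and Z.-M. Ma, Perturbation of Dirichlet forms---lower semiboundedness, closability, and form cores, J. Funct. Anal. 99 (1991).
\bibitem{Aubin} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976).
\bibitem{BBu} R. Bass and K. Burdzy, Lifetimes of conditioned diffusions, Probab. Theory Related Fields 91 (1992).
\bibitem{BBL} R. Benguria, H. Brezis and E. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, Comm. Math. Phys. 79 (1981).
\bibitem{BB} A. Bj\"orn and J. Bj\"orn, Nonlinear Potential Theory on Metric Spaces, EMS, 2011.
\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).
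\bibitem{CM} M. Cranston and T. McConnell, The lifetime of conditioned Brownian motion, Z. Wahrsch. Verw. Gebiete 65 (1983).
\bibitem{DS} E. B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, J. Funct. Anal. 59 (1984).
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.
\bibitem{Gi} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.
\bibitem{GN} N. Gro\ss e and M. Nardmann, The Yamabe constant on noncompact manifolds, arXiv:1206.0610.
\bibitem{LP} J. Lee and T. Parker, The Yamabe problem, Bull. Amer. Math. Soc. 17 (1987).
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{Maz} V. Maz'ya, Sobolev Spaces, Springer, 1985.
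\bibitem{Mo} I. Mondello, The local Yamabe constant of Einstein stratified spaces, Ann. Inst. H. Poincar\'e C 34 (2017).
\bibitem{NV} F. Nobili and I. Y. Violo, Rigidity and almost rigidity of Sobolev inequalities on compact spaces with lower Ricci curvature bounds, arXiv:2108.02135.
\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces I, J. Reine Angew. Math. 456 (1994).
\bibitem{TT} A. Tertikas and K. Tintarev, On existence of minimizers for the Hardy--Sobolev--Maz'ya inequality, Ann. Mat. Pura Appl. 186 (2007).
\bibitem{Vi} J. Viaclovsky, Monopole metrics and the orbifold Yamabe problem, Ann. Inst. Fourier 60 (2010).
\end{thebibliography}
\end{document}
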